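\documentclass[conference]{IEEEtran}

\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{\indent Theorem}[section]
\newtheorem{lemma}[theorem]{\indent Lemma}
\newtheorem{corollary}[theorem]{\indent Corollary}
\newtheorem{definition}{\indent Definition}[section]

\newcommand{\cC}{{\mathcal{C}}}
\newcommand{\cE}{{\mathcal{E}}}
\newcommand{\cM}{{\mathcal{M}}}
\newcommand{\Ex}{{\mathbb{E}}}
\newcommand{\Pb}{{\mathbb{P}}}
\newcommand{\viol}{{\mathrm{viol}}}

\title{On the Growth Rate of the Number of Exact Solutions of Sparse Random Constraints: Generalized LDPC Codes and Random $k$-SAT}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
It is shown that, on a random Tanner graph, words which violate a vanishing fraction of the constraints can be traded for words which violate none, at the price of an arbitrarily small relaxation of the system. For generalized LDPC (GLDPC) codes with independently drawn check nodes, the codewords of a given linear weight therefore have the same growth rate as the near-codewords, and this growth rate is self-averaging. This holds for all weights above a threshold given by density evolution over the BEC, and for all but countably many small shortening fractions. For random $k$-SAT, the same method proves for every $k\ge3$ that the satisfiability threshold equals the density at which the ground state energy becomes positive. It also identifies the growth rate of the number of satisfying assignments at all but countably many densities.
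\end{abstract}
\begin{IEEEkeywords}
Generalized LDPC codes, near-codewords, random $k$-SAT, weight distribution.
\end{IEEEkeywords}

\section{Introduction}

A low-density parity-check (LDPC) code \cite{Gallager} is specified by a sparse bipartite graph in which check nodes (CNs) constrain variable nodes (VNs). In a generalized LDPC (GLDPC) code, each CN may impose an arbitrary linear block code \cite{Tanner}. The growth rate of the \emph{average} weight distribution is known for regular \cite{Gallager} and irregular \cite{LS,BM,DRU} LDPC ensembles. For doubly-generalized (D-GLDPC) ensembles, Flanagan, Paolini, Chiani and Fossorier \cite{FPCF} determined it at small weights and connected it with the stability condition over the binary erasure channel (BEC).

The average is a substitute for the quantity of real interest, the weight distribution of the code that is actually drawn. For irregular ensembles, statistical physics predicts that the two growth rates differ \cite{DMU}. For regular LDPC ensembles, a second moment calculation gives a conditional comparison between them \cite{Rathi}. A basic obstacle is that one additional CN can remove every codeword of a given weight, so that the usual concentration inequalities do not apply. The weight enumerating function at an argument in $(0,1]$ does not have this defect, but it reveals only a concave envelope of the spectrum.

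The obstacle disappears if one counts \emph{near-codewords} \cite{MP}, here meaning words that violate a vanishing fraction of the CNs. Their growth rate concentrates, and the theory of typical processes on random graphs is phrased in terms of such approximate solutions \cite{BBS,Shriver}. What is missing is a way back to exact solutions. It cannot come from correcting a given word, because a good code generally has no codeword close to a given near-codeword.

The same gap is well known for random $k$-SAT, where the CNs are clauses. Bayati, Gamarnik and Tetali \cite{BGT} proved that the minimum number of violated clauses per variable has a limit, and asked whether this limit becomes positive exactly at the satisfiability threshold. The threshold was shown to be sharp in \cite{Friedgut} and was located for large $k$ in \cite{DSS}. Its existence for every $k$ was proved recently by OpenAI; see the exposition \cite{Gamarnik}, which lists the coincidence of the two thresholds as open.

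In this paper the passage from approximate to exact solutions is made in both settings. Let $\Omega$ be any set of words that does not depend on the graph. Suppose that $\Omega$ contains a word violating $o(n)$ constraints of a slightly tightened system. We show that the original system then has, with high probability, an exact solution within distance $o(n)$ of $\Omega$. For codes, tightening means shortening, and the words of $\Omega$ must have relative weight above a fixed point $\alpha_0$ of density evolution over the BEC (Theorem~\ref{thm:round}). It follows that codewords and near-codewords have the same growth rate (Theorem~\ref{thm:growth}), whether or not the spectrum is concave. For $k$-SAT, tightening means adding clauses, and $\Omega$ is unrestricted (Theorem~\ref{thm:sat}). This answers the question of \cite{BGT} for every $k\ge3$ (Corollary~\ref{cor:sat}).

The proofs impose the tightening constraints one by one in time, and let $\tau_j$ be the last time at which some word has at most $j$ violations. If $\tau_j-\tau_{j-1}$ is large, then at least $j$ different constraints each have a large influence on $\tau_{j-1}$. Such influences are rare enough for the gaps with $j=o(n)$ to sum to $o(n)$.

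Three ingredients have known sources. Fixing a few random bits to regularize a set of solutions goes back to \cite{Montanari}, and counting by random subsampling to \cite{VV}. Comparing a shortened clause with several full clauses, in order to bound the influence of one variable, is to our understanding also a step of the proof described in \cite{Gamarnik}; no novelty is claimed for it.

For codes, the result falls short of a full answer to the question behind \cite{FPCF}. The VN degrees here are Poisson, so ensembles with prescribed VN degrees or generalized VNs are not covered, and no conclusion on minimum distance is drawn. Weights below $\alpha_0$ are not covered either. The common growth rate is identified only along subsequences, and not in closed form.

Section~\ref{sec:ens} describes the ensemble and Section~\ref{sec:def} introduces the remaining notation. Section~\ref{sec:main} states and proves the results for codes, and Section~\ref{sec:sat} those for $k$-SAT.

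\section{Generalized LDPC Code Ensemble}
\label{sec:ens}

The ensemble $\cM_n$ has $n$ VNs, each carrying one bit, and a finite set $I_c$ of CN types. Type $t$ is a binary linear code $\cC_t$ of length $s_t$ whose dual distance is at least $3$; equivalently, any two positions of $\cC_t$ take all four pairs of values. Single parity-check (SPC) codes of length at least $3$ and Hamming codes of length at least $7$ are examples.

Fix $d>0$ and edge fractions $\rho_t>0$ with sum $1$. For each $t$, a Poisson number of CNs of type $t$ is drawn, with mean $d\rho_tn/s_t$. Every position of every CN is joined to an independent uniformly random VN, and CNs which meet a VN twice are discarded. The VN degrees are thus asymptotically Poisson with mean $d$. For a word $x\in\{0,1\}^n$, let $|x|$ be its weight and $\viol(x)$ the number of CNs at which it does not form a local codeword.

Shortening is performed in continuous time. Each VN has an independent Poisson clock of rate $1/n$, and is \emph{pinned} from the first ring onwards. At time $\epsilon n$, a fraction $1-e^{-\epsilon}$ of the VNs is pinned on average.

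\medskip
\begin{definition}
A word is \emph{admissible} at time $\sigma$ if it vanishes on all VNs pinned by time $\sigma$. We write $N_n(\alpha,\gamma,\epsilon)$ for the number of codewords which are admissible at time $\epsilon n$ and whose weight is within $\gamma n$ of $\alpha n$.
\end{definition}
\medskip

Near-codewords of relative weight $\alpha$ are counted by
\[
Z_n(K,\epsilon)=\sum_x \exp\Big\{-K\Big(\viol(x)+\big||x|-\alpha n\big|\Big)\Big\}\;,
\]
where the sum is over the words admissible at time $\epsilon n$. Their growth rate is
\begin{equation}
g(\epsilon)=\inf_{K\in\mathbb{N}}\ \lim_{n\to\infty}\frac1n\,\Ex\log Z_n(K,\epsilon)\;,
\label{eq:g}
\end{equation}
taken along any sequence of $n$ for which the limits exist. The function $g$ is deterministic and nonincreasing, and may equal $-\infty$.

\section{Further Definitions and Notation}
\label{sec:def}

Choose a type $t$ with probability $\rho_t$ and a uniformly random position $i$ of $\cC_t$, called the \emph{parent}. Declare each other position \emph{open} with probability $a$ and \emph{closed} otherwise, independently. Let $\varepsilon(a)$ be the probability that some codeword has a one at $i$ and zeros at all closed positions. This is the erasure probability of the message sent by a CN over the BEC, so that
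\[
\Phi(a)=\exp\{-d\,(1-\varepsilon(a))\}
\]
is the density evolution map when the channel erases every bit. It is continuous and nondecreasing. By the condition on the dual distance, $1-\Phi(a)=O((1-a)^2)$ as $a\to1$.

\medskip
\begin{definition}
The weight $\alpha_0$ is the largest fixed point of $\Phi$ in $[0,1)$, or $0$ if there is none.
\end{definition}
\medskip

Thus $\Phi(a)>a$ on $(\alpha_0,1)$. For SPC codes of length $s$ we have $\Phi(a)=\exp\{-d(1-a)^{s-1}\}$, and $\alpha_0=O(s^{-1}\log s)$ at any fixed design rate. For $(d,s)=(5,10)$ one finds $\alpha_0\approx0.065$, while the Gilbert--Varshamov distance at rate $1/2$ is $0.110$.

In the same experiment, call a position $i'\ne i$ \emph{blocked} if no codeword has a one at $i'$, a zero at $i$, and zeros at all closed positions other than $i'$. Let $b(a)$ be $d$ times the expected number of blocked positions. Then $b$ is continuous and $b(1)=0$.

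Given $\alpha'\in(\alpha_0,1)$, choose $a^+\in(\alpha',1)$ with $b\le1/2$ on $[a^+,1]$. Some iterate of $\Phi$ takes $\alpha'$ above $a^+$, and $\Phi(a^+)>a^+$. Both facts persist for the map $e^{-\epsilon_1}\Phi$ if $\epsilon_1\in(0,1]$ is small enough. Hence the sequence $a_0=\alpha'$, $a_{h+1}=e^{-\epsilon_1}\Phi(a_h)$ eventually stays above $a^+$, and
\begin{equation}
\prod_{h=0}^{R-1}b(a_h)\le C\,2^{-R}\qquad\text{for all }R\ge1\;.
\label{eq:DE}
\end{equation}

Next let $U$ be a set of VNs, and let $Y$ be a set of words, none of which vanishes on all of $U$. The words may have further coordinates outside $U$. A \emph{random pin} is a uniformly random element of $U$. We write $Y|a=\{y\in Y:y_a=0\}$, and similarly for several pins.

\medskip
\begin{definition}
The \emph{life} $\ell(Y)$ is the expected number of independent random pins needed to make $Y$ empty, with $\ell(\emptyset)=0$. The probability that $Y$ is nonempty after $h$ pins is denoted by $p_h(Y)$.
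\end{definition}
\medskip

Both quantities are monotone in $Y$. Each successive block of $h$ pins would on its own empty $Y$ with probability $1-p_h(Y)$, independently of the other blocks. Therefore, for $Y\ne\emptyset$,
\begin{equation}
1-p_h(Y)\le h/\ell(Y)\;.
\label{eq:life}
\end{equation}

Throughout, $C$ denotes a constant which may change from line to line and does not depend on $n$, $\Omega$, $J$ or $j$. The \emph{last time} at which a property holds is the supremum of such times, or $0$ if there are none. ``With high probability'' (w.h.p.) means with probability tending to $1$, and $z^+=\max(z,0)$.

\section{Growth Rate for Generalized LDPC Code Ensemble}
\label{sec:main}

The two theorems below are the main results for codes.

\medskip
\begin{theorem}
Let $\alpha\in(\alpha_0,1]$. There are constants $\epsilon_1,\kappa,C>0$ with the following property. Let $\Omega$ be any set of words of weight at least $\alpha n$, and let $1\le J\le n/C$ be an integer. Let $\tau$ be the last time in $[0,\epsilon_1n]$ at which $\Omega$ contains an admissible word violating at most $J$ CNs. Let $\tau'$ be the last time in $[0,\epsilon_1n]$ at which an admissible codeword lies within Hamming distance $Cn(J/n)^{3/4}$ of $\Omega$. Then
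\[
\Ex(\tau-\tau')^+\le Cn\,(J/n)^{\kappa}\;.
\]
\label{thm:round}
\end{theorem}

\begin{theorem}
Let $\alpha\in(\alpha_0,1]$. There is $\epsilon_1>0$ such that every sequence of block lengths has a subsequence along which the limits in (\ref{eq:g}) exist for all $\epsilon\in[0,\epsilon_1]$ and the following holds. For every $\epsilon\in[0,\epsilon_1)$, every $\zeta>0$ and all sufficiently small $\gamma>0$, w.h.p.
\begin{equation}
e^{n(g(\epsilon+)-\zeta)}\le N_n(\alpha,\gamma,\epsilon)\le e^{n(g(\epsilon)+\zeta)}\;.
\label{eq:sandwich}
\end{equation}
Here $g(\epsilon+)$ is the right limit and $e^{-\infty}=0$. In particular, for all but countably many $\epsilon$, the codewords have the deterministic growth rate $g(\epsilon)$.
\label{thm:growth}
\end{theorem}
\medskip

The proof has five parts. The first four establish Theorem~\ref{thm:round}, and the fifth deduces Theorem~\ref{thm:growth}.

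\subsection{Reduction to the influence of a single CN}

Fix $\alpha'\in(\alpha_0,\alpha)$, take $\epsilon_1$ as in (\ref{eq:DE}), and put $M=\epsilon_1n$. For $1\le j\le J$ let
\[
u=n/j\;,\qquad T=u^{1/4}\;,\qquad \Lambda=\lceil T\rceil\;.
\]
Set $\Omega_J=\Omega$, and let $\Omega_{j-1}$ consist of the words within distance $\Lambda$ of $\Omega_j$. All words of $\Omega_0$ are then within distance $Cn(J/n)^{3/4}$ of $\Omega$. Since $J/n$ is small, they have weight at least $\alpha'n$, and we may assume that $T\ge4$ and $\Lambda\le\sqrt n/2$.

A \emph{level-$j$ word} at time $\sigma$ is an admissible word of $\Omega_j$ which violates at most $j$ CNs. Let $\tau_j$ be the last time in $[0,M]$ at which there is one. Then $\tau_J=\tau$ and $\tau_0\le\tau'$.

Fix $j$. For a CN $c$, let $\Delta(c)$ be the Lebesgue measure of the set of times $\sigma\in[0,M]$ such that
\begin{itemize}
\item there is no level-$(j-1)$ word at time $\sigma$, and
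\item some level-$j$ word at time $\sigma+T^2$ violates $c$.
\end{itemize}
If $\tau_{j-1}<\sigma<\tau_j-T^2$, then a level-$j$ word exists at time $\sigma+T^2$. It violates exactly $j$ CNs, since otherwise it would be a level-$(j-1)$ word at time $\sigma$. Thus $\sigma$ is counted for at least $j$ different CNs, and
\begin{equation}
j\,(\tau_j-\tau_{j-1}-T^2)^+\le\sum_c\Delta(c)\;.
\label{eq:levels}
\end{equation}
We shall prove that if a CN $c_0$ of any type is added to the graph, on independent random VNs, then
\begin{equation}
\Ex\,\Delta(c_0)\le C\,u^{-\kappa}
\label{eq:influence}
\end{equation}
for some $\kappa\in(0,1/2)$. (If $c_0$ is discarded, $\Delta(c_0)=0$.) By the Mecke formula for Poisson processes \cite{LP}, the right-hand side of (\ref{eq:levels}) then has expectation at most $Cnu^{-\kappa}$. Consequently
\[
\Ex(\tau_j-\tau_{j-1})^+\le u^{1/2}+Cu^{1-\kappa}\le C(n/j)^{1-\kappa}\;,
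\]
and summing over $j\le J$ gives Theorem~\ref{thm:round}.

\subsection{Effect of random pins on a set of words}

Call $a\in U$ \emph{heavy} for $Y$ if $\ell(Y|a)<T$. The first lemma shows that when a long-lived set is emptied by a few pins, a single heavy pin is nearly always responsible.

\medskip
\begin{lemma}
Let $Y_m$ be obtained from $Y_0$ by $m$ successive random pins. Let $\mathbf{a}=(a_1,\dots,a_L)$ be further independent random pins, and let $T\ge4$. Then
\begin{align}
&\sum_{m\ge0}\Pb\big(\ell(Y_m)\ge T,\ a_1\text{ heavy for }Y_m\big)\le1\;,\label{eq:heavy}\\
&\sum_{m\ge0}\Pb\big(Y_m\ne\emptyset,\ Y_m|\mathbf{a}=\emptyset\big)\le L\;,\label{eq:crude}\\
&\sum_{m\ge0}\Pb\big(\ell(Y_m)\ge T,\ Y_m|\mathbf{a}=\emptyset,\nonumber\\[-2mm]
&\qquad\qquad\text{no }a_i\text{ heavy for }Y_m\big)\le\frac{2L^2}{\sqrt T}\;.\label{eq:light}
\end{align}
\label{lem:pins}
\end{lemma}

The second lemma shows that, in a long-lived set, ones at random positions can be turned into zeros at will.

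\medskip
\begin{lemma}
Let $\ell(Y)\ge T\ge4$, and let $w$ be any coordinate. There is a random word $X\in Y$, called a \emph{witness}, with the following property. Let $a_1,\dots,a_L$ be random pins, independent of each other and of $X$, and put $y_i=X_{a_i}$. Let $z=\psi(y,X_w)$, where $\psi$ is any fixed map into $\{0,1\}^L$ with $\psi(y,\cdot)\le y$ coordinatewise. Then, except with probability $C(L+1)^3/\sqrt T$, some $x\in Y$ satisfies $x_w=X_w$ and $x_{a_i}=z_i$ for all $i$.
\label{lem:witness}
\end{lemma}
\medskip

Both lemmas are proved in the Appendix.

\subsection{The neighbourhood of a CN}

Let $R\ge1$, and consider the following branching tree. Its root is $c_0$, whose VNs have depth $0$. Each VN of depth less than $R$ has a Poisson number, with mean $d$, of child CNs. Each child CN has a type and a parent position drawn as in Section~\ref{sec:def}, and its other positions are new VNs at the next depth. Every VN of the tree receives an independent uniform label in $\{1,\dots,n\}$. The number $S$ of VNs in the tree satisfies $\Ex S^4\le B^R$ for a constant $B\ge2$. We take
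\[
R=\Big\lceil\frac{\log u}{20\log B}\Big\rceil\;.
\]

The tree is used to explore the graph. Visit its VNs in breadth-first order. A VN is \emph{explored} if its depth is less than $R$, its label has not yet been explored, and fewer than $\Lambda$ labels have been explored so far. Otherwise its descendants are removed. When a VN is explored, remove those of its child CNs (with their descendants) which contain a repeated label or a previously explored one. By Poisson thinning, the remaining child CNs have exactly the law of the CNs of the graph which meet this VN and have not yet been revealed.

Let $I$ be the set of explored labels, so that $|I|\le\Lambda$, and let $U$ be its complement. The \emph{gadget} consists of the CNs which meet $I$, including $c_0$. Its VNs in $U$ are called \emph{leaves}, and their number is $L\le S$. The gadget is \emph{good} if $S\le\Lambda$ and all labels in the tree are distinct. In that case it coincides with the tree, and the leaves are the VNs of depth $R$.

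Condition on the tree, on which of its VNs share labels, and on the labels in $I$. The following are then mutually independent: the CNs lying inside $U$; the clocks in $U$; the clocks in $I$; and the leaves, which are distinct uniformly random elements of $U$. If $S\le\sqrt n/2$, then $L$ independent random pins are distinct with probability at least $1/2$. At the cost of a factor $2$, we may therefore treat the leaves as independent random pins $\mathbf{a}=(a_1,\dots,a_L)$.

Let $Y(\sigma)$ be the set of restrictions to $U$ of those words of $\Omega_j$ which vanish on the VNs of $U$ pinned by time $\sigma$, and which violate at most $j-1$ of the CNs inside $U$. Changing a word of $\Omega_j$ on $I$ gives a word of $\Omega_{j-1}$. Hence every word of $Y(\sigma)$ has weight at least $\alpha'|U|$. For the same reason, if $Y(\sigma)|\mathbf{a}\ne\emptyset$, then putting zeros on $I$ gives a level-$(j-1)$ word at time $\sigma$. So every time $\sigma$ counted by $\Delta(c_0)$ satisfies
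\begin{equation}
Y(\sigma)|\mathbf{a}=\emptyset\quad\text{and}\quad Y(\sigma+T^2)\ne\emptyset\;.
\label{eq:counted}
\end{equation}
The set $Y(\sigma)$ evolves by random pins arriving at rate $|U|/n\ge1/2$. An expected integral over $\sigma$ is therefore at most twice the corresponding sum in Lemma~\ref{lem:pins}.

By (\ref{eq:crude}), the conditional expectation of $\Delta(c_0)$ is at most $4S$ when $S\le\sqrt n/2$. Otherwise it is at most $n$. Given the shape of the tree, its labels fail to be distinct with probability at most $S^2/n$. Thus
\begin{align}
\Ex\big[\Delta(c_0);\text{not good}\big]
&\le4\,\Ex\big[S\,\mathbf{1}_{S>\Lambda}+S^3/n\big]\nonumber\\
&\quad+n\,\Pb(S>\sqrt n/2)\nonumber\\
&\le CB^R/\Lambda\;.
\label{eq:bad}
\end{align}

\subsection{Influence of a CN with a good neighbourhood}

Assume now that the gadget is good. For a VN $w$ of the tree, let $I_w$ be the set of VNs of $I$ in the subtree rooted at $w$. Define $Y^w(\sigma)$ like $Y(\sigma)$, with two changes. Words are restricted to $U\cup I_w$ and must vanish on all pinned VNs of this set. The CNs below $w$ are counted together with those inside $U$. For a leaf $w$ we have $Y^w=Y$. Lives always refer to pins in $U$.

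Since $c_0$ is below no VN, every time $\sigma$ counted by $\Delta(c_0)$ has $Y^w(\sigma+T^2)\ne\emptyset$ for all $w$. We divide these times into three classes.

\emph{Class 1: $Y(\sigma)$ or some $Y^w(\sigma)$ has life less than $T$.} Consider one of these sets, from the first time at which its life is less than $T$. From then on, the remaining time until it is empty always has conditional mean at most $2T$. By Markov's inequality applied repeatedly, this time exceeds $4Ti$ with probability at most $2^{-i}$. Its expected excess over $T^2$ is therefore at most $C/\sqrt T$. The class has expected measure at most $CS/\sqrt T$.

\emph{Class 2: all lives are at least $T$, and no leaf is heavy for $Y(\sigma)$.} By (\ref{eq:counted}) and (\ref{eq:light}), the expected measure is at most $CS^2/\sqrt T$.

\emph{Class 3: all lives are at least $T$, and some leaf $f$ is heavy for $Y(\sigma)$.} Fix $f$ and $\sigma$. Condition further on the CNs inside $U$, on all clocks, and on the label of $f$. Write the path from $c_0$ to $f$ as
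\[
w_0,\ c_1,\ w_1,\ \dots,\ c_R,\ w_R=f\;,
\]
where $c_i$ is the CN with parent $w_{i-1}$ and child $w_i$. The subtrees rooted at the other children of $c_i$ are its \emph{side subtrees}.

The set $Y^{w_i}(\sigma)$ depends on the labels of the leaves below $w_i$ (including $f$), and not on the labels of the other leaves. Whenever its life is at least $T$, draw a witness $X^{(i)}$ for it, with $w=w_i$, using fresh randomness. In the side subtrees of $c_i$, call a leaf $a$ open if $X^{(i)}_a=1$. Working upwards, call a VN of $I$ open if it is not pinned and each of its child CNs has a local codeword with a one at the parent and zeros at all closed children. Say that $c_i$ \emph{absorbs} if the position of $w_i$ is not blocked.

Suppose that $c_i$ absorbs. We assign values to all VNs of the tree outside the subtree of $w_i$. If $X^{(i)}_{w_i}=0$, all values are zero. Otherwise, place on $c_i$ a local codeword with a one at $w_i$, a zero at $w_{i-1}$ and zeros at the closed children. Extend it downwards through the side subtrees using the definition of an open VN, and put zeros everywhere else. Together with the value $X^{(i)}_{w_i}$ at $w_i$, this assignment satisfies every CN of the gadget that is not below $w_i$. It respects the pins in $I$, and it puts ones only on leaves where $X^{(i)}$ has a one.

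The resulting pattern on the leaves has the form $\psi(y,X_w)$ of Lemma~\ref{lem:witness}; we put $\psi=0$ when $c_i$ does not absorb. If $Y^{w_i}(\sigma)$ contains a word with this pattern and this value at $w_i$, then completing that word by the above assignment gives a level-$(j-1)$ word at time $\sigma$. So $\sigma$ can be in Class 3 only if the exceptional event of Lemma~\ref{lem:witness} occurs for some $i$, or if no $c_i$ absorbs.

Let $\theta_i$ be the probability that $c_i$ does not absorb when the leaves are open independently with probability $\alpha'$, and the pins in $I$ are those present at time $M$. Reveal the labels and witnesses from the bottom of the path upwards. When $X^{(i)}$ is drawn, the leaves of the side subtrees of $c_i$ are still independent and uniform, and $X^{(i)}$ has weight at least $\alpha'|U|$ on $U$. Absorption is monotone in the set of open leaves and in the set of unpinned VNs. Hence $c_i$ fails to absorb with conditional probability at most $\theta_i$. The conditional probability that all lives are at least $T$ and that no level-$(j-1)$ word exists at time $\sigma$ is thus at most
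\[
\Theta_f+CRS^3/\sqrt T\;,\qquad\text{where }\Theta_f=\prod_{i=1}^R\theta_i\;.
\]
This bound depends only on the tree and on the clocks in $I$. We may therefore integrate over $\sigma$ using (\ref{eq:heavy}). Class 3 has expected measure at most $C\sum_f\Theta_f+CRS^4/\sqrt T$.

It remains to average over the tree and the clocks in $I$. A VN which is $h$ levels above depth $R$ is open with probability $a_h$, by the recursion preceding (\ref{eq:DE}). The side subtrees of different CNs on a path are independent. Summing over paths one level at a time gives
\[
\Ex\sum_f\Theta_f\le C\prod_{h=0}^{R-1}b(a_h)\le C\,2^{-R}\;.
\]
Combining the three classes with (\ref{eq:bad}), we obtain
\[
\Ex\,\Delta(c_0)\le C\Big(2^{-R}+\frac{RB^R}{\sqrt T}+\frac{B^R}{\Lambda}\Big)\;.
\]
Here $B^R\le Bu^{1/20}$, $\sqrt T=u^{1/8}$ and $\Lambda\ge u^{1/4}$. Thus (\ref{eq:influence}) holds with $\kappa=\log2/(20\log B)$, and Theorem~\ref{thm:round} is proved.

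\subsection{Growth rate of the number of codewords}
\label{sub:count}

Take $\epsilon_1,\kappa,C$ from Theorem~\ref{thm:round}, applied to a weight strictly between $\alpha_0$ and $\alpha$. Adding a CN changes $\log Z_n$ by at most $K$. Pinning a VN of degree $q$ changes it by at most $\log2+K(q+1)$, as is seen by setting that bit to zero in every word. The Poincar\'e inequality for Poisson processes \cite{LP} therefore gives $\mathrm{Var}(\log Z_n)=O(n)$ for fixed $K$. The same estimate shows that the bounded functions $\epsilon\mapsto n^{-1}\Ex\log Z_n(K,\epsilon)$ are Lipschitz, uniformly in $n$. A diagonal argument gives the required subsequence.

The upper bound in (\ref{eq:sandwich}) follows from
\[
N_n(\alpha,\gamma,\epsilon)\le e^{K\gamma n}Z_n(K,\epsilon)\;,
\]
on choosing $K$ large and then $\gamma$ small.

For the lower bound, let $\epsilon<\epsilon'<\epsilon_1$ with $g(\epsilon')>-\infty$, and let $\delta>0$ be small. Let $W$ be the set of words whose weight is within $\delta n$ of $\alpha n$. Words outside $W$, or with more than $\delta n$ violations, contribute at most $2^ne^{-K\delta n}$ to $Z_n$, which is negligible for large $K$. So w.h.p.\ at least $e^{n(g(\epsilon')-\delta)}$ words of $W$ are admissible at time $\epsilon'n$ and violate at most $J=\lfloor\delta n\rfloor$ CNs.

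Put $\beta=(g(\epsilon')-2\delta)^+$. Form $\Omega$ by keeping each word of $W$ with probability $e^{-\beta n}$, independently of everything else. Then w.h.p.\ $\Omega$ contains one of the words just counted, so that $\tau\ge\epsilon'n$. By Theorem~\ref{thm:round} and Markov's inequality, $\tau'>\epsilon n$ except with probability $C\delta^\kappa/(\epsilon'-\epsilon)+o(1)$.

On this event, a codeword admissible at time $\epsilon n$ lies within distance $r=C\delta^{3/4}n$ of $\Omega$. For small $\delta$, it is counted by $N=N_n(\alpha,\gamma,\epsilon)$. Let $V$ be the size of a Hamming ball of radius $r$. Given the graph and the clocks, the probability that $\Omega$ comes within distance $r$ of one of these $N$ codewords is at most $NVe^{-\beta n}$. Hence
\[
\Pb\Big(N<\frac{e^{\beta n}}{nV}\Big)\le\frac{C\delta^\kappa}{\epsilon'-\epsilon}+o(1)\;.
\]
As $\delta\to0$, $n^{-1}\log V$ tends to $0$ uniformly in $n$. Choosing $\epsilon'$ close to $\epsilon$ and then letting $\delta\to0$ gives the lower bound in (\ref{eq:sandwich}). A monotone function has at most countably many discontinuities, so Theorem~\ref{thm:growth} is proved.

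\section{Growth Rate for Random $k$-SAT}
\label{sec:sat}

In this section the CNs are clauses. Fix $k\ge3$. A random $r$-clause has $r$ distinct uniformly random variables with independent uniform signs. Random $k$-clauses on $n$ variables arrive as a Poisson process of rate $1$, and the formula of \emph{density} $c$ consists of those present at time $cn$.

\medskip
\begin{theorem}
Fix $D>0$ and put $\kappa=(k-2)/(2k-2)$. Let $\Omega\subseteq\{0,1\}^n$ be arbitrary and let $1\le J\le n$. Let $\tau$ be the last time in $[0,Dn]$ at which a word of $\Omega$ violates at most $J$ clauses. Let $\tau'$ be the last time in $[0,Dn]$ at which a satisfying assignment lies within distance $J$ of $\Omega$. Then
\[
\Ex(\tau-\tau')^+\le Cn\,(J/n)^{\kappa}\;,
\]
where $C$ depends only on $k$ and $D$.
\label{thm:sat}
\end{theorem}
\medskip

To state the consequences, we recall the following result of \cite{BGT}. For all $c>0$ and $K\ge0$, the quantities
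\[
\frac1n\min_x\viol(x)\qquad\text{and}\qquad\frac1n\log\sum_xe^{-K\viol(x)}
\]
converge in probability to constants, which we denote by $E(c)$ and $\varphi(c,K)$. The model of \cite{BGT} has a fixed number of clauses and allows repeated variables. It can be coupled with ours so that the two formulas differ in $o(n)$ clauses, which does not affect the limits. Put
\[
c^*=\sup\{c:E(c)=0\}\;,\qquad G(c)=\inf_K\varphi(c,K)\;.
\]

\begin{corollary}
Let $k\ge3$.
\begin{enumerate}
\item If $c<c^*$, the formula is satisfiable w.h.p. Thus $c^*$ is the satisfiability threshold, and above it every assignment violates a linear number of clauses w.h.p.
\item For $c^*<c<D$ we have
\[
E(c)\ge C^{-1}(c-c^*)^{(2k-2)/(k-2)}\;.
\]
\item For all but countably many $c<c^*$, the number $N$ of satisfying assignments satisfies $n^{-1}\log N\to G(c)$ in probability.
\end{enumerate}
\label{cor:sat}
\end{corollary}
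\medskip

Part 1 includes a further proof that the threshold exists. Concentration of $\log N$ was studied in \cite{AM}; part 3 identifies its limit with the zero-temperature limit of the free energy. The proof has three parts.

\subsection{Reduction to the influence of a single variable}

We may assume $n\ge2k$. Let $\Omega_j$ be the set of words within distance $J-j$ of $\Omega$. Let $\tau_j$ be the last time in $[0,Dn]$ at which a word of $\Omega_j$ violates at most $j$ clauses, so that $\tau_J=\tau$ and $\tau_0=\tau'$. Fix $j\ge1$ and $T\ge1$. Call a formula \emph{alive} if some word of $\Omega_j$ violates at most $j-1$ of its clauses, and \emph{dead} otherwise.

For a variable $v$, let $F_\sigma$ consist of the clauses which have arrived by time $\sigma$ and do not contain $v$. Let $q_v$ be the number of clauses containing $v$ which arrive by time $Dn$. Setting $v$ to $b\in\{0,1\}$ satisfies some of these clauses, and reduces the others to a set $A_b$ of $(k-1)$-clauses. Given their sizes, $A_0$ and $A_1$ consist of independent random $(k-1)$-clauses on the other variables, independent of $(F_\sigma)$. Let $\Delta(v)$ be the measure of the set of $\sigma\ge0$ for which $F_{\sigma+T}$ is alive, while both $F_\sigma\cup A_0$ and $F_\sigma\cup A_1$ are dead.

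Let $\tau_{j-1}<\sigma<\tau_j-T$. For every $v$, both $F_\sigma\cup A_0$ and $F_\sigma\cup A_1$ are dead. Otherwise, resetting $v$ would give a word of $\Omega_{j-1}$ with at most $j-1$ violations at time $\sigma$. Moreover, some word of $\Omega_j$ violates exactly $j$ clauses at time $\sigma+T$. For every variable $v$ in one of these clauses, $F_{\sigma+T}$ is alive. Therefore
\begin{equation}
j\,(\tau_j-\tau_{j-1}-T)^+\le\sum_vq_v\,\Delta(v)\;.
\label{eq:satlevels}
\end{equation}

\subsection{Influence of a single variable}

For an alive formula $F$ not containing $v$, let $\ell(F)\ge1$ be the expected number of random $k$-clauses on the other variables that must be added to make it dead. As in (\ref{eq:life}), $h$ such clauses kill $F$ with probability at most $h/\ell(F)$. A Chernoff bound and a union bound over the words give $\ell(F)\le Cn$.

\medskip
\begin{lemma}
A set of $q$ independent random $(k-1)$-clauses kills $F$ with probability at most $Cq\,\ell(F)^{-(k-1)/k}$.
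\label{lem:replace}
\end{lemma}
\medskip

The lemma is proved in the Appendix. Write $\ell_\sigma=\ell(F_\sigma)$. Given $F_\sigma$ and the sizes of $A_0$ and $A_1$, the sets $A_0$ and $A_1$ and the future clauses are independent. These future clauses arrive at rate at least $1/2$, so $F_{\sigma+T}$ is alive with probability at most $2\ell_\sigma/T$. Hence
\[
\Ex[\Delta(v)\,|\,q_v]\le Cq_v^2\;\Ex\int\ell_\sigma^{-2(k-1)/k}\min\Big(1,\frac{\ell_\sigma}{T}\Big)\,{\rm d}\sigma\;,
\]
where the integral is over the times at which $F_\sigma$ is alive. Once $\ell_\sigma<2^{i+1}$, the expected remaining time until death is at most $2^{i+2}$. This bounds the expected time spent with $\ell_\sigma\in[2^i,2^{i+1})$. Since $0<(k-2)/k<1$, we get
\begin{align*}
\Ex[\Delta(v)\,|\,q_v]&\le Cq_v^2\sum_{i\ge0}2^{-i(k-2)/k}\min(1,2^i/T)\\
&\le Cq_v^2\,T^{-(k-2)/k}\;.
\end{align*}
The variable $q_v$ is Poisson with mean $kD$. Thus (\ref{eq:satlevels}) gives
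\[
\Ex(\tau_j-\tau_{j-1})^+\le T+C\,(n/j)\,T^{-(k-2)/k}\;.
\]
With $T=(n/j)^{k/(2k-2)}$, the right-hand side is at most $C(n/j)^{1-\kappa}$. Summing over $j\le J$ proves Theorem~\ref{thm:sat}.

\subsection{The threshold and the number of solutions}

The constant $c^*$ is finite by the first moment bound. Take $D>c^*$, $\Omega=\{0,1\}^n$ and $J=\lfloor\delta n\rfloor$.

Let $c<c'<c^*$. Since $E(c')=0$, we have $\tau\ge c'n$ w.h.p.\ for every $\delta>0$. By Theorem~\ref{thm:sat}, the formula of density $c$ is unsatisfiable with probability at most $C\delta^\kappa/(c'-c)+o(1)$. Letting $\delta\to0$ proves part 1, since $E(c)>0$ for $c>c^*$.

If $c^*<c<D$ and $E(c)<\delta\le1$, then w.h.p.\ $\tau\ge cn$ and $\tau'\le(c^*+o(1))n$. Hence $c-c^*\le C\delta^\kappa$. This proves part 2, which is trivial when $E(c)\ge1$.

For part 3, the upper bound follows from $N\le\sum_xe^{-K\viol(x)}$. For the lower bound, repeat the argument of Section~\ref{sub:count} with $W=\{0,1\}^n$, with densities $c<c'<c^*$ in place of $\epsilon<\epsilon'$, and with Theorem~\ref{thm:sat} in place of Theorem~\ref{thm:round}. Here $G(c')\ge0$ because $E(c')=0$, and the argument gives $n^{-1}\log N\ge G(c')-o(1)$ w.h.p. The claim follows at every point of continuity of the monotone function $G$. Poisson concentration and monotonicity transfer all three parts to formulas with exactly $\lfloor cn\rfloor$ clauses.

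\section{Conclusion}

Approximate solutions of a slightly tightened random system have been shown to force exact solutions, in essentially the same number. For GLDPC codes with independently drawn CNs, this makes the weight distribution self-averaging at the exponential scale, at all but countably many small shortening fractions. The range of weights covered is determined by density evolution over the BEC. For random $k$-SAT, it identifies the satisfiability threshold with the ground state threshold for every $k\ge3$. The corresponding statement for D-GLDPC ensembles with prescribed degrees, which would bear on their typical minimum distance, is not settled here.

\appendix

\section*{Proof of Lemma~\ref{lem:pins}}

Let $b_1,b_2,\dots$ be the pins defining the sets $Y_m$, and put $\ell_m=\ell(Y_m)$. In the $m$-th term of each sum we may replace $\mathbf{a}$ by $(b_{m+1},\dots,b_{m+L})$. The event $\ell_m\ge T>\ell_{m+1}$ occurs for at most one $m$, which gives (\ref{eq:heavy}). The event $Y_m\ne\emptyset=Y_{m+L}$ occurs for at most $L$ values of $m$, which gives (\ref{eq:crude}).

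Let $\cE_m$ be the event in (\ref{eq:light}) after this replacement, and let $m^*$ be the first index with $\ell_{m^*}<T$. The event $\cE_m$ requires $m<m^*\le m+L$. The sum is therefore at most $L\,\Pb(\bigcup_m\cE_m)$. Suppose that some $\cE_m$ occurs.

If $\ell_{m^*}\ge\sqrt T$, then $Y_{m^*}$ is emptied by the next $L$ pins. By (\ref{eq:life}), this has probability at most $L/\sqrt T$.

To treat the case $\ell_{m^*}<\sqrt T$, put
\[
H_q=\{a\in U:\ell(Y_q|a)<\sqrt T\}\;,\qquad\phi_q=|H_q|/|U|\;.
\]
The sets $H_q$ increase with $q$. Waiting for the first pin in $H_q$ shows that $\ell_q\le1/\phi_q+\sqrt T$. So $\phi_q\le1/(T-\sqrt T)\le1/\sqrt T$ for $q<m^*$. In the present case, with $q=m^*-1$, the pin $b_{q+1}$ belongs to $H_q$. It is not heavy for $Y_m$, so it belongs neither to $H_m$ nor to $H_{(q-L)^+}$. The probability that this happens for some $q<m^*$ is at most
\[
\Ex\sum_{q<m^*}\big(\phi_q-\phi_{(q-L)^+}\big)\le\frac{L}{\sqrt T}\;,
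\]
because the sum telescopes. Adding the two cases gives (\ref{eq:light}).

\section*{Proof of Lemma~\ref{lem:witness}}

Put $h_0=\lfloor T/2\rfloor$. We may assume $1\le L\le h_0$, as the claim is trivial otherwise. By (\ref{eq:life}), $p_{h_0}(Y)\ge1/2$. Draw $h_0$ pins conditioned on $Y$ surviving them, and let $X$ be a surviving word chosen by a fixed rule. Then
\begin{equation}
\Pb(X\in Y')\le2\,p_{h_0}(Y')\qquad\text{for every }Y'\subseteq Y\;.
\label{eq:wit}
\end{equation}

For $0\le i\le L$, let $Y_{[i]}$ be the set of $x\in Y$ with $x_w=X_w$, with $x_{a_r}=z_r$ for $r\le i$, and with $x_{a_r}=y_r$ for $r>i$. Put
\[
\nu=\lfloor h_0/L\rfloor\;,\qquad h_i=h_0-i\nu\;,\qquad\pi_i=2^{-L-2-i}/T\;.
\]
We show that, outside an event of the stated probability,
\begin{equation}
p_{h_i}(Y_{[i]})\ge\pi_i\qquad\text{for all }i\;.
\label{eq:induct}
\end{equation}
The case $i=L$ gives $Y_{[L]}\ne\emptyset$, as required.

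Given the pins $a_r$, there are $2^{L+1}$ possible values of $(y,X_w)$. By (\ref{eq:wit}), inequality (\ref{eq:induct}) fails for $i=0$ with probability at most $2^{L+2}\pi_0=1/T$.

Next consider any set $Y'$ with $p_{h_{i-1}}(Y')\ge\pi_{i-1}$. Let $\phi$ be the fraction of $a\in U$ with $p_{h_i}(Y'|a)<\pi_i$. According to whether one of the first $\nu$ pins is of this kind,
\[
2\pi_i=\pi_{i-1}\le p_{h_{i-1}}(Y')\le e^{-\phi\nu}+\pi_i\;.
\]
Therefore
\begin{equation}
\phi\le\frac{\log(1/\pi_i)}{\nu}\le\frac{CL(L+\log T)}{T}\;.
\label{eq:phi}
\end{equation}

Let $z'$ be the value of $\psi$ when $y_i$ is replaced by $1$. Let $Y'$ be the set of $x\in Y$ with $x_w=X_w$, with $x_{a_r}=z'_r$ for $r<i$, and with $x_{a_r}=y_r$ for $r>i$. This set is independent of $a_i$.

Assume (\ref{eq:induct}) for $i-1$. If $z_i=y_i$, then $Y_{[i]}=Y_{[i-1]}$ and (\ref{eq:induct}) holds for $i$. Otherwise $y_i=1$ and $z_i=0$, so that $z'=z$, $Y'\supseteq Y_{[i-1]}$ and $Y_{[i]}=Y'|a_i$. A first failure at step $i$ thus requires both $p_{h_{i-1}}(Y')\ge\pi_{i-1}$ and $p_{h_i}(Y'|a_i)<\pi_i$. Its probability is bounded by (\ref{eq:phi}). Summing over $i$ gives a total of at most $CL^3/\sqrt T$.

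\section*{Proof of Lemma~\ref{lem:replace}}

Let $\ell=\ell(F)$ and $h=\lceil\ell^{1/k}\rceil\le Cn$. We replace the $(k-1)$-clauses one at a time, each by $h$ independent random $k$-clauses. It suffices to show that each replacement lowers the probability of death by at most $Ch^{-(k-1)}$. The probability in the lemma is then at most
\[
qh/\ell+Cq\,h^{-(k-1)}\le Cq\,\ell^{-(k-1)/k}\;.
\]

Condition on all the other clauses. If they are dead already, or if some word of $\Omega_j$ violates fewer than $j-1$ of them, then the replacement cannot lower the probability of death. Otherwise, let $Y$ be the set of words of $\Omega_j$ which violate exactly $j-1$ of them. One further clause causes death precisely when every word of $Y$ violates it. Let $f$ be the number of variables other than $v$ which are constant on $Y$. A random $r$-clause causes death with probability
\[
P_r=2^{-r}\binom{f}{r}\Big/\binom{n-1}{r}\;,
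\]
and $h$ random $k$-clauses do so with probability at least $P=1-(1-P_k)^h$.

If $f<k$, then $P_{k-1}\le Cn^{-(k-1)}\le Ch^{-(k-1)}$. If $f\ge k$, then
\[
P_k\ge P_{k-1}\,\frac{f}{2k(n-1)}\ge\frac{1}{2k}\,P_{k-1}^{\,k/(k-1)}\;.
\]
When $hP_k\ge1$, we have $P\ge1-1/e\ge P_{k-1}$. When $hP_k<1$, we have $P\ge hP_k/2$, and this is at least $P_{k-1}$ unless $P_{k-1}<(4k/h)^{k-1}$. In all cases $P_{k-1}\le P+Ch^{-(k-1)}$, as required.

\end{document}
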